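\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{\mathcal{P}}

\title{Transitive Sets and Field Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set in Euclidean space is called {\it transitive} if any of its
points can be sent to any other by a symmetry of the set. Leader, Russell
and Walters proved that not every finite subset of a sphere embeds in a
transitive set. Indeed, almost no cyclic $k$-gon does so, as they showed
first for $k\geqslant16$ and later for $k\geqslant4$.

In this paper we give a one-page proof for all $k\geqslant4$ that uses no
representation theory. We apply a field embedding to the coordinates of the
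transitive set, and look at a point of the image furthest from the origin.
The same argument gives an explicit example with algebraic coordinates.
\end{abstract}

\section{Introduction}\label{intro}

A finite set $X\subset\R^n$ is {\it Ramsey} if, for each number of colours,
every colouring of a Euclidean space of high enough dimension has a
monochromatic congruent copy of $X$. Erd\H os, Graham, Montgomery,
Rothschild, Spencer and Straus \cite{egmrss} proved that Ramsey sets are
{\it spherical,} that is, lie on a sphere, and Graham \cite{graham}
conjectured the converse. Leader, Russell and Walters \cite{lrw} proposed a
different answer. Call a finite set {\it transitive} if its symmetries act
transitively on it, and call a set {\it subtransitive} if it is congruent
to a subset of a transitive set, of any dimension. Their conjecture was
that a set is Ramsey exactly when it is subtransitive.

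Subtransitive sets are spherical. To separate the two conjectures, Leader,
Russell and Walters proved that {\it for each $k\geqslant16$ the
subtransitive cyclic $k$-gons have measure zero} \cite[Theorem~4.2]{lrw}.
Our aim is to give a simpler proof of this theorem. The proof works for all
$k\geqslant4$, which is best possible as triangles are subtransitive
\cite{lrw}.

The theorem has outlived both conjectures. P\'alv\"olgyi \cite{pal} has
presented a cyclic heptagon that is not Ramsey, and a preprint of OpenAI
\cite{openai} shows that all subtransitive sets and all cyclic
quadrilaterals are Ramsey. So the case $k=4$ is what now provides Ramsey
sets that are not subtransitive.

How has the theorem been proved before? The argument in \cite{lrw} counts
the orthogonal representations of finite groups, and treats each one by a
dimension count and Sard's theorem. The same authors then reached $k=4$ in
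\cite{quad}, by studying the affine relation between four vertices. They
pass to an irreducible representation, realise it over the algebraic
numbers, and show that a certain determinant vanishes at the coefficients
of the relation. This determinant is a non-zero polynomial, as it cannot
vanish at coefficients that describe a non-convex quadrilateral. The
shortest proof that we know of is Eberhard's version \cite{eberhard} of
this argument, which applies to $d+2$ points on a sphere in $\R^d$. He
reduces to one of countably many orthogonal representations, factors out
the fixed vectors, and considers the minors of the resulting linear system.
(For $k\geqslant7$ one could instead average the derivation identities in
the appendix of \cite{pal} over the symmetry group, but there are no such
identities for quadrilaterals.)

We take two ideas from \cite{quad}: to use only the affine relation, and to
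compare it with a non-convex one. What is new is that we move the {\it
whole transitive set} to the non-convex coefficients, by a field embedding.
There is then no need to list the possible groups or representations, or to
attach a polynomial to each of them. Field embeddings are of course an old
tool in discrete geometry, for example in tiling problems \cite{ls}; see
also the author's note in \cite{pal}, which describes a construction with
field automorphisms due to the MathOverflow user fedja.

The whole proof is in \S\ref{gons}. In \S\ref{examples} we show that its
one lemma also gives the main results of \cite{quad} and \cite{eberhard},
as well as examples with algebraic coordinates. We end in \S\ref{conclude}
with a problem.

We shall use two standard facts. First, isometries are affine, so a
relation $x_0=\sum\lambda_ix_i$ with $\sum\lambda_i=1$ passes to any
congruent copy of the points. Second, a real-analytic function on a
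connected open subset of $\R^k$ is either identically zero or non-zero
almost everywhere (see, for example, \cite{mityagin}).

\section{Almost no cyclic polygon is subtransitive}\label{gons}

We measure polygons as in \cite{lrw}. A cyclic $k$-gon $x_1\ldots x_k$,
labelled in order around its circle, is described by its circumradius $r$
and the angles $\theta_i$ at the centre from $x_1$ to $x_i$. Thus the
cyclic $k$-gons form the convex open set
$$\p=\{(r,\theta_2,\ldots,\theta_k):r>0,\
0<\theta_2<\cdots<\theta_k<2\pi\}\subset\R^k,$$
to which we give Lebesgue measure.

The idea is this. If one point of a transitive set is an affine
combination of others, then every point is, with the same coefficients.
These coefficients cannot all be positive, as a finite set has an extreme
point. The lemma says that they cannot even be made positive by a field
embedding.

\begin{lemma}\label{key}
Let $K$ be a subfield of $\R$ and let $\sigma\colon K\to\R$ be a field
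embedding. Let $\lambda_1,\ldots,\lambda_m\in K$ have sum $1$, with
$\sigma(\lambda_i)>0$ for all $i$. If points $x_0,\ldots,x_m$ of a
transitive set $T$ satisfy $x_0=\sum_{i=1}^m\lambda_ix_i$, then they are
all equal.
\end{lemma}

\begin{proof}
As $T$ is finite, its span $V$ over $K$ has a finite $K$-basis
$e_1,\ldots,e_N$. Define $\phi\colon V\to\R^N$ by
$$\phi(c_1e_1+\cdots+c_Ne_N)=(\sigma(c_1),\ldots,\sigma(c_N)).$$
Then $\phi$ is injective and additive, and $\phi(cv)=\sigma(c)\phi(v)$ for
$c\in K$.

Choose $y\in T$ with $\|\phi(y)\|$ maximal, and a symmetry $g$ of $T$ with
$g(x_0)=y$. Since $g$ is affine we have $y=\sum\lambda_ig(x_i)$, and so
$$\phi(y)=\sum_{i=1}^m\sigma(\lambda_i)\,\phi(g(x_i)).$$
The weights $\sigma(\lambda_i)$ are positive with sum $1$, and the points
$\phi(g(x_i))$ lie in the ball of radius $\|\phi(y)\|$ about the origin.
As a Euclidean ball is strictly convex, each $\phi(g(x_i))$ equals
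$\phi(y)$. Hence $x_i=x_0$ for all $i$.
\end{proof}

\begin{theorem}\label{main}
Let $k\geqslant4$. Then the subtransitive cyclic $k$-gons form a subset of
$\p$ of measure zero. In particular, some finite spherical sets are not
subtransitive.
\end{theorem}

\begin{proof}
In a cyclic $k$-gon $x_1\ldots x_k$ the chords $x_1x_3$ and $x_2x_4$ cross,
say at
$$(1-s)x_1+sx_3=(1-t)x_2+tx_4,$$
where $0<s,t<1$. Thus
$$x_1=\frac{1-t}{1-s}\,x_2+\frac{-s}{1-s}\,x_3+\frac{t}{1-s}\,x_4,$$
with coefficients summing to $1$. If $s$ and $t$ are algebraically
independent over $\Q$, then $\Q(s,t)$ has an automorphism sending $s$ to
$-s$ and fixing $t$. This makes all three coefficients positive, so by
Lemma~\ref{key} the polygon is not subtransitive.

It remains to check that $s$ and $t$ are algebraically independent almost
everywhere. They are real-analytic functions on $\p$, by Cramer's rule.
Moreover, every pair $(s,t)\in(0,1)^2$ occurs. Indeed, draw segments
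$x_1x_3$ and $x_2x_4$ that cut each other in the required ratios, with
lengths chosen so that
$$s(1-s)\|x_1-x_3\|^2=t(1-t)\|x_2-x_4\|^2.$$
By the converse of the intersecting chords theorem their ends lie on a
circle, and we may put any further vertices on the arc from $x_4$ to $x_1$.
So for each non-zero $f\in\Q[X,Y]$ the analytic function $f(s,t)$ is not
identically zero on $\p$, and hence vanishes only on a set of measure zero.
As there are only countably many $f$, we are done.
\end{proof}

\section{Further examples}\label{examples}

We begin with explicit quadrilaterals. The transcendental case of the next
result is \cite[Corollary~2]{quad}; we have not seen the algebraic case in
the literature.

\begin{corollary}\label{kite}
Let $-1<a<1$. Suppose that $a$ is transcendental, or is algebraic with a
real conjugate outside $[-1,1]$. Then the cyclic kite with vertices
$(\pm1,0)$ and $(a,\pm\sqrt{1-a^2})$ is not subtransitive.
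\end{corollary}

\begin{proof}
In either case there is an embedding $\sigma\colon\Q(a)\to\R$ with
$|\sigma(a)|>1$: if $a$ is transcendental, send it to $a+2$. Replacing $a$
by $-a$ only reflects the kite, so we may assume that $\sigma(a)>1$. Write
$u=(1,0)$ and $v=(-1,0)$, and let $p$ and $q$ be the other two vertices.
Then
$$u=\frac{p+q+(a-1)v}{a+1},$$
and Lemma~\ref{key} applies.
\end{proof}

For example, if $a=(\sqrt5-1)/2$ then the four points $(\pm1,0)$ and
$(a,\pm\sqrt a)$ of the unit circle do not embed in any transitive set.

We may similarly recover \cite[Theorem~1]{quad}. This says that four
distinct concyclic points with $w=z+\alpha(x-z)+\beta(y-z)$ do not form a
subtransitive set if $\alpha\ne1$ and $\beta$ is transcendental over
$\Q(\alpha)$. Note that $\alpha\ne0$, as $w$, $y$ and $z$ are not
collinear. Let $\sigma$ fix $\alpha$ and add a rational to $\beta$.
Following the three cases in \cite{quad}, we choose this rational so that
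$\sigma(\beta)$ is negative if $\alpha<0$, and lies strictly between $0$
and $1-\alpha$ otherwise. After $\sigma$ is applied, one coefficient of the
relation $\alpha x+\beta y+(1-\alpha-\beta)z-w=0$ has the opposite sign to
the other three. We solve for the corresponding point and apply
Lemma~\ref{key}.

The lemma also gives Eberhard's theorem \cite{eberhard}.

\begin{corollary}
Let $d\geqslant2$. For almost all $x_0,\ldots,x_{d+1}$ on the unit sphere
in $\R^d$, every affine map on $\R^d$ that sends these points into a
transitive set is constant.
\end{corollary}

\begin{proof}
Almost everywhere, $x_1,\ldots,x_{d+1}$ are affinely independent, and so
$x_0=\sum_{i=1}^{d+1}\lambda_ix_i$ with $\sum\lambda_i=1$. If
$\lambda_1,\ldots,\lambda_d$ are algebraically independent, let $\sigma$
send each of them to a rational multiple of itself lying in $(0,1/d)$. Then
also $\sigma(\lambda_{d+1})>0$. By Lemma~\ref{key}, an affine map of the
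given kind is constant on the $x_i$, and hence on $\R^d$.

Now, any positive $\lambda_1,\ldots,\lambda_d$ with sum greater than $1$
can occur. Take affinely independent $x_1,\ldots,x_d$ in a hyperplane with
$\sum_{i=1}^d\lambda_ix_i=0$, and a sphere through them. Let $x_0x_{d+1}$
be the chord through $0$ perpendicular to the hyperplane. As the sphere
varies, $0$ divides this chord in every ratio, so we can arrange that
$x_0=\lambda_{d+1}x_{d+1}$; a similarity then takes us to the unit sphere.
Thus, for each non-zero rational polynomial $f$, clearing denominators in
$f(\lambda_1,\ldots,\lambda_d)$ gives an analytic function of the polar
angles of the $x_i$ that is not identically zero. Algebraic independence
almost everywhere follows as before.
\end{proof}

\section{Which quadrilaterals are subtransitive?}\label{conclude}

We used transitivity only once, to move $x_0$ to the extreme point $y$. So
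the proof shows more: for almost every cyclic quadrilateral
$x_1x_2x_3x_4$, there is no non-empty finite set in which every point plays
the part of $x_1$ in some congruent copy contained in the set.

On the other hand, Lemma~\ref{key} says nothing about a cyclic
quadrilateral for which the field $\Q(s,t)$ has only one real embedding.
We do not know the answer even in the simplest such case.

\begin{problem}
Suppose that the diagonals of a cyclic quadrilateral divide each other in
rational ratios. Must the quadrilateral be subtransitive?
\end{problem}

\end{document}
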